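\documentclass[aps,reprint,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\lum}{\ensuremath{\mathrm{cm^{-2}s^{-1}}}}

\begin{document}

\title{Intense Meson, Muon and Gamma Sources from Electrons Channeled in a Stored Positron Bunch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proposals for a boosted $\phi(1020)$ source reach luminosities near $10^{34}$~\lum, or $10^{4-5}$ kaons per second. We consider 26~MeV linac electrons that are captured by a stored 10~GeV positron bunch and guided through it. The disruption parameter $D$ then exceeds $10^5$, where the usual criterion for the kink instability forbids any useful tune shift. Within the linear Gaussian-slice model of the collision, we prove that the electrons stay confined and derive two sufficient conditions for stability. In both, the allowed tune shift rises at large $D$ instead of falling as $1/D$. For a 3~A ring with a 1~mm travelling focus and a tune spread of 0.03, the model gives a stable luminosity above $2.4\times10^{35}$~\lum, or about $10^6$ collimated kaons per second, from an electron beam of 0.17~MW. This is over twenty times the highest design value known to us. The required ring has not been demonstrated. The method also applies to muon and gamma beams.
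\end{abstract}

\maketitle

Secondary beams of known composition and momentum are among the most useful tools of particle physics. An $e^+e^-$ collider can supply them if its center of mass moves fast in the laboratory, so that the products emerge in a narrow cone. This letter asks how intense such a source can be. Kaons are our main example.

Searches for $K\to\pi\nu\bar\nu$~\cite{NA62} and for missing hyperons~\cite{KLF} need large and clean kaon samples. Proton targets give the highest fluxes, but mixed with other hadrons. The decays $\phi\to K^+K^-$ and $K^0_LK^0_S$ give pairs in which each kaon tags the other.

Fu, Ruzi, Lu and Li~\cite{Fu} proposed to boost these pairs, for example by colliding 10~GeV with 26~MeV. Assuming ${\cal L}=10^{34}$~\lum, they found $10^{4-5}$ kaons per second, and they named the beam--beam force as a main obstacle. To see its size, let the slow beam be electrons from a linac and the fast beam be stored positrons. For round beams of rms radius $\sigma=\sqrt{\epsilon\beta^*}$, the electron disruption and the positron tune shift are
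\begin{equation}
D=\frac{r_eN_+\sigma_z}{\gamma_e\sigma^2},\qquad
\xi=\frac{r_eN_e\beta^*}{4\pi\gamma_+\sigma^2}.
\end{equation}
Here $N_+$ and $N_e$ are the bunch populations, and $\epsilon$, $\beta^*$ and $\sigma_z$ are the positron emittance, beta function and bunch length. With $\dot N$ the number of particles per second, the nominal luminosity is
\begin{equation}
{\cal L}_0=\frac{\dot N_+N_e}{4\pi\sigma^2}
=\frac{\gamma_+\dot N_+\xi}{r_e\beta^*}
=\frac{\gamma_e\dot N_eD}{4\pi r_e\sigma_z}.
\label{eq:L0}
\end{equation}
Since $\gamma_e$ is only 51, a high luminosity needs a very large $D$. But disrupted electrons carry displacements from the head of the stored bunch to its tail and drive the kink instability. The usual stability criterion is $D\xi\le4\nu_s$, with $\nu_s$ the synchrotron tune~\cite{Li01,THERA}. Even for the best ring considered below and 100~mA of electrons, it limits ${\cal L}_0$ to $6\times10^{33}$~\lum.

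We propose to exceed this criterion by more than four orders of magnitude. At $D\sim10^5$ the positron bunch is a focusing channel. The electrons follow its long-wavelength displacements closely, and they resonate only with ripples so short that the ring erases them. The difficulty lies in the dilute head and tail, where the electrons oscillate slowly and this picture fails. We bound these regions together with the core and obtain two results. First, in a ring with a betatron tune spread, the stable $\xi$ stays finite as $D\to\infty$ [Eq.~(\ref{eq:one})], which leads to about $10^6$ kaons per second. Second, in the turn-averaged theory with radiation damping alone, the stable $\xi$ grows at least as $\sqrt{D/\ln D}$ [Eq.~(\ref{eq:two})].

Both results use the following model. The electron bunch is short and acts on the positrons as a thin lens. A travelling focus~\cite{Balakin} keeps the positron waist on it. Every slice is a round Gaussian, the electron emittance is constant, and forces are linear in the centroid offsets. We measure transverse lengths in units of $\sigma$, and the position $z$ along the positron bunch, from head to tail, in units of $\sigma_z$. The line density is $\rho=e^{-z^2/2}/\sqrt{2\pi}$.

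Let $X(z)$ be the positron centroid, and let $x(z)$ and $a(z)$ be the centroid and radius of the electrons as they pass slice $z$. A slice of $dN$ particles at offset $\sigma\Delta$ deflects the opposing slice by the mean angle $r_e\,dN\,\Delta/[\gamma\sigma(1+a^2)]$. The same gradient enters the rms envelope equation~\cite{Sacherer}. The electrons advance $\sigma_z\,dz/2$ between slices, so
\begin{gather}
x''+k^2x=k^2X,\qquad a''+k^2a=k_0^2/a^3,
\label{eq:model}\\
k^2=\frac{G}{1+a^2},\qquad G=\frac{D\rho}{2}=2k_0^2e^{-z^2/2}.
\end{gather}
Here $k_0^2=D/(4\sqrt{2\pi})$, and we have chosen the geometric electron emittance to be $2k_0\sigma^2/\sigma_z$. The positron angle, in units of $\sigma/\beta^*$, changes by $\kappa(x-X)$, where
\begin{equation}
\kappa=\frac{4\pi\xi}{1+a^2},\qquad \rho\kappa=\frac{8\pi\xi}{D}k^2 .
\label{eq:kappa}
\end{equation}
Fresh electrons enter on axis. We take the even envelope with $a(0)=1$ and $a'(0)=0$. Ahead of the bunch it is a freely converging beam, so this choice only fixes the settings of the electron final focus.

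We first show that the electrons are confined. Define $A(z)\ge1$ and $\bar\eta(z)$ by
\begin{equation}
\frac{2A^2}{1+A}=e^{z^2/2},\qquad
\bar\eta=\frac{A^2(2+z^2)}{4k_0^2},
\end{equation}
so that $G=k_0^2(1+A)/A^2$. Put $P^2=a'^2+k_0^2/a^2$. We claim that, for every $D$, $a$ increases and $P$ decreases with $|z|$, and that
\begin{gather}
1\le a^2\le A\le(1+2\bar\eta)a^2,
\label{eq:env}\\
P^2\le(1+4\bar\eta)G\quad\text{wherever }\bar\eta\le\tfrac14 .
\label{eq:P}
\end{gather}

To prove this, take $z\ge0$ and write $a=\sqrt A\,y$. Let a dot denote $(A/k_0)\,d/dz$, and let $\mu=A/(1+A)$. The envelope equation becomes $\ddot y+\eta y+\partial_yV=0$, with
\begin{equation}
V=\int_1^y\Big[\frac{t}{1+\mu(t^2-1)}-\frac1{t^3}\Big]dt
\end{equation}
and $\eta=(A/k_0)^2(\sqrt A)''/\sqrt A$. The definition of $A$ gives $(\ln A)'=qz$, where $q=(1+A)/(2+A)$ lies in $[\frac23,1)$. Hence
\begin{equation}
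\eta=\frac{A^2}{4k_0^2}\left[2q+z^2q(7q-4q^2-2)\right],
\end{equation}
which is positive, increasing and at most $\bar\eta$. Also $\partial_\mu V\le0$, so $V$ is at least its value at $\mu=1$. With $v=y^{-2}-1$, this says $2V\ge v-\ln(1+v)\ge0$.

The quantity $W=\dot y^2+2V+\eta(y^2-1)$ vanishes at $z=0$. Since $\mu$ increases, $W'\le(y^2-1)\eta'$. Suppose that $y$ first reaches some value $Y>1$ at $z_1$. Then
\[
\eta(z_1)(Y^2-1)\le W(z_1)\le[\eta(z_1)-\eta(0)](Y^2-1),
\]
which is impossible. Thus $y\le1$ and $W\le0$. Now $a^2\le A$ is equivalent to $a''\ge0$, so $a$ increases from 1, and $(P^2)'=-2k^2aa'\le0$.

Next, $v-\ln(1+v)\ge v^2y^2/2$ for $v\ge0$, so $W\le0$ gives $(\dot y/y)^2\le\eta v-v^2/2$. It follows that $v\le2\eta$, which completes Eq.~(\ref{eq:env}), and that $|\dot y/y|\le\eta/\sqrt2$. Finally, $a'/a=qz/2+(k_0/A)\dot y/y$ gives
\[
a'^2\le\frac{k_0^2}{A}\Big(\sqrt{\bar\eta}+\frac{\bar\eta}{\sqrt2}\Big)^2\le\frac{2\bar\eta k_0^2}{A}
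\]
for $\bar\eta\le\frac14$. Adding $k_0^2/a^2$ and using $k_0^2/A\le G$ proves Eq.~(\ref{eq:P}).

The luminosity follows from $a^2\le A$:
\begin{equation}
\frac{\cal L}{{\cal L}_0}=\int\frac{2\rho\,dz}{1+a^2}\ge\int\frac{2\rho\,dz}{1+A}>0.76 .
\label{eq:H}
\end{equation}
The last step is a lower sum. The function $2/(1+A)$ decreases with $|z|$ and exceeds 0.958, 0.830, 0.619 and 0.362 at $|z|=\frac12,1,\frac32,2$. The four intervals have Gaussian weights 0.3829, 0.2998, 0.1837 and 0.0881.

We now bound the response of the electrons to a displaced bunch. Let $X_n$ be the coefficients of $X$ in the orthonormal Hermite polynomials, and set
\begin{align*}
\|X\|^2&=\textstyle\int\rho|X|^2dz=\sum_n|X_n|^2,\\
\|X\|_1^2&=\|X\|^2+\|X'\|^2=\textstyle\sum_n(n+1)|X_n|^2 .
\end{align*}
The function $u=(a/\sqrt{k_0})\exp(i\int k_0\,dz/a^2)$ solves $u''+k^2u=0$, with ${\rm Im}(\bar uu')=1$ and $|u'|^2=P^2/k_0$. Therefore
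\begin{equation}
x(z)=\int_{-\infty}^z{\rm Im}[u(z)\bar u(\zeta)]\,k^2(\zeta)X(\zeta)\,d\zeta .
\label{eq:green}
\end{equation}
The idea is to integrate by parts only where the electrons oscillate fast. For $k_0>\sqrt2$, define $z_c>0$ by $\bar\eta(z_c)=\frac14$. Let $\chi=1$ in the core $|z|\le z_c$, and $\chi=\rho/\rho(z_c)$ in the tails. Then
\begin{gather}
k^2uX={\cal T}X-(\chi u'X)',
\label{eq:parts}\\
{\cal T}X\equiv u'(\chi X)'+(1-\chi)k^2uX .\nonumber
\end{gather}
In the core ${\cal T}X=u'X'$. In the tails it equals $\chi u'(X'-zX)+(1-\chi)k^2uX$.

Three integrals control these three terms. In the core, $(\ln A)'\ge2z/3$ for $z\ge0$ gives $4\bar\eta\le e^{-2z_c(z_c-|z|)/3}$. In the tails, monotonicity and Eqs.~(\ref{eq:env}) and (\ref{eq:P}) give $P^2\le2G(z_c)$ and $k^2\le\chi k^2(z_c)\le\frac32(2+z_c^2)\chi$. There also $|dz|\le|d\chi|/(z_c\chi)$. Hence
\begin{align*}
I_1&=\int_{\rm core}\frac{P^2}{G}\,dz\le2z_c+\frac3{z_c},\\
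I_2&=\int_{\rm tails}\frac{\chi^2P^2}{G}\,dz\le\frac4{z_c},\\
I_3&=\int_{\rm tails}(1-\chi)^2\frac{k^4a^2}{G}\,dz\le z_c+\frac2{z_c},
\end{align*}
where the last line uses $k^4a^2/G\le k^2$. By the Cauchy--Schwarz inequality, $\int|{\cal T}X|dz$ is at most $\sqrt{D/2k_0}$ times
\[
\sqrt{I_1}\,\|X'\|+\sqrt{I_2}\,\|X'-zX\|+\sqrt{I_3}\,\|X\| .
\]
Since $z-d/dz$ is the Hermite raising operator, $\|X'-zX\|=\|X\|_1$. We obtain
\begin{gather}
\Big(\int|{\cal T}X|\,dz\Big)^2\le\frac{D\ell}{2k_0}\|X\|_1^2,
\label{eq:T}\\
\ell=\big(2+\sqrt{3z_c^2+5}\big)^2/z_c .\nonumber
\end{gather}
For large $D$, $z_c^2\sim\ln D$ and $\ell\sim3\sqrt{\ln D}$.

Let $X$ and a test function $h$ be real, and put $J(z)=\int_{-\infty}^z{\cal T}X$. Equations (\ref{eq:green}) and (\ref{eq:parts}) give $x=\chi X+{\rm Im}(u\bar J)$. Applying Eq.~(\ref{eq:parts}) to $h$ and integrating by parts,
\[
\int k^2hx\,dz=\int\chi(2-\chi)k^2hX\,dz+{\rm Im}\int\bar J\,{\cal T}h\,dz .
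\]
With Eqs.~(\ref{eq:kappa}) and (\ref{eq:T}), and $\kappa\le2\pi\xi$, this yields
\begin{equation}
\Big|\int\rho\kappa hx\,dz\Big|\le2\pi\xi\big(\|h\|\|X\|+\alpha\|h\|_1\|X\|_1\big),
\label{eq:key}
\end{equation}
where $\alpha=2\ell/k_0$. The first term is an ordinary local tune shift. The second contains all the coupling of head to tail, and its coefficient tends to zero as $D\to\infty$.

1) Consider a ring with a spread of betatron tunes $\nu$, followed turn by turn. We take the tunes to be independent of the longitudinal coordinates and to include the incoherent focusing by the electrons. The remaining kick is $F=\kappa x$. After $j$ turns, a unit kick leaves the mean displacement $R_j=e^{-j/\tau_x}\langle\sin2\pi\nu j\rangle$. The position $z$ of a positron is a stationary Gaussian process with correlation $C_j=e^{-j/\tau_z}\cos2\pi\nu_sj$. The damping times $\tau_x$ and $\tau_z$ are in turns. We claim that the bunch is stable against all dipole perturbations if
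\begin{gather}
\Lambda\equiv2\pi\xi\,\sup_{n\ge0}\,[1+\alpha(n+1)]\,g_n<1,
\label{eq:one}\\
g_n=\sum_{j\ge1}|R_j||C_j|^n .\nonumber
\end{gather}

By Mehler's formula, $j$ turns of longitudinal motion multiply the $n$th Hermite component by $C_j^n$. On turn $t$, therefore,
\begin{equation}
X_{t,n}=X^0_{t,n}+\sum_{j=1}^tR_jC_j^nF_{t-j,n},
\label{eq:ring}
\end{equation}
where $X^0$ is the free, damped motion after the initial perturbation. Put $w_n=2\pi\xi[1+\alpha(n+1)]$. The right side of Eq.~(\ref{eq:key}) is at most $(\sum w_nh_n^2)^{1/2}(\sum w_nX_n^2)^{1/2}$. As $h$ is arbitrary, $\sum_nF_{t,n}^2/w_n\le\sum_nw_nX_{t,n}^2$. Let $S^2=\sum_{t\le T}\sum_nw_nX_{t,n}^2$, and let $S_0^2$ be the same sum for $X^0$. Young's convolution inequality in Eq.~(\ref{eq:ring}) gives $S\le S_0+\Lambda S$. So $S\le S_0/(1-\Lambda)$ for every $T$, and the perturbation dies out.

\begin{table}
\caption{Two working points for 10~GeV positrons and 26~MeV electrons. Both have a 3~A ring with $\epsilon=0.1$~nm, $\nu_s=0.04$, an rms tune spread of 0.03, and $\tau_x=2\tau_z=4000$. Both have $N_e=2.2\times10^8$, $\xi=0.025$ and $D=3.3\times10^5$.}
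\label{tab:par}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & I & II\\ \hline
$\beta^*$ (mm) & 1 & 2.5\\
$\sigma_z$ (mm) & 6 & 7.5\\
$N_+$ ($10^{11}$) & 1 & 2\\
Electron current (mA) & 6.5 & 3.3\\
Electron beam power (kW) & 170 & 85\\
Normalized electron emittance ($\mu$m) & 0.31 & 0.62\\
Lower bound on ${\cal L}$ ($10^{35}$~\lum) & 2.47 & 0.98\\
$\phi$ rate ($10^5$/s) & 6.9 & 2.7\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the parameters of Table~\ref{tab:par}, $k_0=182$ and $3.05<z_c<3.06$, so $\ell<20$ and $\alpha<0.22$. Take the tune distribution to be Gaussian with mean $\bar\nu$. Then $|R_j|\le b_j|\sin2\pi\bar\nu j|$, with $b_j=\exp[-2\pi^2(0.03j)^2]$. Poisson summation gives $\sum_{j\in\mathbb Z}b_j<13.3$ and $\sum_{j\in\mathbb Z}b_j\cos4\pi\bar\nu j\ge0$. By the Cauchy--Schwarz inequality, $g_0^2\le6.15\times13.3/4$, so $g_0<4.53$ for any $\bar\nu$.

Summing $b_j|\cos2\pi\nu_sj|^n$ directly gives $g_1<3.82$, $g_2<2.93$ and $g_4<2.10$. Since $g_n$ decreases with $n$, we have $[1+\alpha(n+1)]g_n<5.8$ for $n\le7$. For $n\ge8$ we maximize each term $(1.22+0.22n)b_j|C_j|^n$ separately. The terms $j=1,2,3$ give at most 2.98, 0.97 and 0.21. The pair $j=12,13$ gives at most 1.36, the pair $j=11,14$ at most 0.25, and all other terms at most 0.15. The total is below 6. Thus $\Lambda<12\pi\xi<0.95$, and both working points are stable, although $D\xi/4\nu_s=5\times10^4$.

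The luminosities in the table follow from Eqs.~(\ref{eq:L0}) and (\ref{eq:H}). The pinch does not detune the resonance. The field of an ultrarelativistic positron bunch conserves the electron's $E-p_\parallel$, with $p_\parallel$ taken along the positron direction, and $s\simeq2E_+(E-p_\parallel)$. The visible peak cross section is about 3.1~$\mu$b~\cite{KLOE}. Energy spreads of $10^{-3}$ in both beams lower it to about 2.8~$\mu$b, the value used for the rates.

Asymmetric $\phi$ factories go back to Refs.~\cite{Eberhard,Cline}. The highest design luminosity we know for one is $1.1\times10^{34}$~\lum, for a linac--ring machine with $D\simeq25$, $\xi=0.06$, a round $\beta^*=2.5$~mm and 7.5~MW of electrons~\cite{Ciftci}. Point I exceeds it by a factor of 22 with about one fortieth of that power. Point II exceeds it ninefold at the same $\beta^*$. The nearly co-moving beams also suggested in Ref.~\cite{Fu} suffer a large geometric loss unless the bunches are tilted~\cite{Zobov}.

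Several ingredients of our scheme are known. Matching the electron envelope to the positron bunch was developed for linac--ring $B$ factories~\cite{Heifets,Li93}. The kink instability was analyzed in Ref.~\cite{Li01}, and feedback against it was studied, at far smaller $D$, in Ref.~\cite{Hao}. The idea closest to ours comes from electron clouds, where a coasting-beam estimate shows that longitudinal slip damps the instability more strongly when the electrons oscillate faster~\cite{Ohmi}. That estimate leaves out the ends of the bunch. To our knowledge, the bounds (\ref{eq:env}) and (\ref{eq:key}) for a whole Gaussian bunch, and the stability conditions that follow from them, are new.

For kaon physics, point I corresponds to $3\times10^{12}$ $K^+K^-$ pairs and $2\times10^{12}$ $K^0_LK^0_S$ pairs in $10^7$~s. The kaons have energies near 5~GeV and lie within about 26~mrad of the axis. These are the kinematics of Ref.~\cite{Fu}, so the rare-decay and hyperon measurements proposed there would gain a factor of 24 in luminosity.

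2) A tune spread is not essential at large $D$. To show this we use the turn-averaged Fokker--Planck description of head--tail modes~\cite{Suzuki}, now keeping the $z$ dependence of the incoherent focusing. Let $\delta$ be the energy offset in rms units. Let $\psi(z,\delta,t)$ be the complex betatron amplitude, whose Gaussian average over $\delta$ is $X$. Then
\begin{align}
\partial_t\psi={}&2\pi\nu_s(z\partial_\delta-\delta\partial_z)\psi-\frac{i\kappa}2(\psi-x)-\frac{\psi}{\tau_x}\nonumber\\
&+\frac1{\tau_z}(\partial_z^2-z\partial_z+\partial_\delta^2-\delta\partial_\delta)\psi .
\label{eq:FP}
\end{align}
With $\tau=\max(\tau_x,\tau_z)$, we claim that every solution decays exponentially if
\begin{equation}
\xi<\frac{2k_0}{\pi\ell\tau}.
\label{eq:two}
\end{equation}
The right side grows as $\sqrt{D/\ln D}$.

Multiply Eq.~(\ref{eq:FP}) by $\bar\psi$, average over $z$ and $\delta$, and take the real part. The rotation and the incoherent focusing drop out. Damping and diffusion contribute at most $-Q/\tau$, where $Q=\|\psi\|^2+\|\partial_z\psi\|^2\ge\|X\|_1^2$. Behind the bunch, write $x=B_+u+B_-\bar u$. By Eqs.~(\ref{eq:model}) and (\ref{eq:kappa}), the driving term is a total derivative:
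\begin{align*}
-\frac12{\rm Im}\int\rho\kappa\bar Xx\,dz
&=-\frac{4\pi\xi}{D}{\rm Im}\int\bar x''x\,dz\\
&=\frac{4\pi\xi}{D}\big(|B_+|^2-|B_-|^2\big).
\end{align*}
The stored bunch is thus driven only by the oscillation that the spent electrons carry away. Equations (\ref{eq:green})--(\ref{eq:T}) give $|B_+|^2=\frac14|\int{\cal T}\bar X\,dz|^2\le D\ell\|X\|_1^2/8k_0$. Hence
\begin{equation}
\frac12\frac{d}{dt}\|\psi\|^2\le-\Big(\frac1\tau-\frac{\pi\xi\ell}{2k_0}\Big)Q ,
\end{equation}
and $Q\ge\|\psi\|^2$ proves the claim. For ring I without a tune spread, Eq.~(\ref{eq:two}) allows $\xi=1.4\times10^{-3}$. This still gives ${\cal L}>1.3\times10^{34}$~\lum, with only 10~kW of electrons.

These conditions are proved for the stated models, and Table~\ref{tab:par} is not a machine design. Case 1) neglects the variation of the incoherent tune shift along the bunch, which is at most $\xi/2$. Case 2) averages over turns, which is a poor description of the shortest wavelengths. Neither includes electron emittance growth during capture or modes beyond the dipole. These call for a strong--strong simulation, which we have not done. We estimate that the thin-lens assumption needs an electron bunch shorter than about $\beta^*/(2\pi\xi k_0)$, or 35~$\mu$m at point I. A round millimeter travelling focus with 3~A at 0.1~nm has not been demonstrated, and we have not studied its lattice or beam lifetime. An electron lens could supply the tune spread, though the spreads demonstrated with such lenses are about 0.01~\cite{Shiltsev}. Equation (\ref{eq:one}) applies to whatever tune distribution the lens produces.

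In summary, the extreme disruption of a very asymmetric collider can be put to use. In the Gaussian-slice model the positron bunch confines the electrons, keeps more than 76\% of the nominal luminosity at any $D$, and tolerates a tune shift that does not fall as $D$ grows. With the ring of Table~\ref{tab:par}, this raises the yield of a collider-based boosted $\phi$ source from $10^{4-5}$ to about $10^6$ kaons per second.

The same ring can serve other final states. At the $\omega(782)$ the electron energy is 15.3~MeV and $k_0=237$, while $\ell$ stays below 20. With the electron beam rematched, Eq.~(\ref{eq:one}) therefore holds at the same $\xi$ and the same luminosity. Cross sections of about 0.1~$\mu$b for $\pi^0\gamma$ and 0.14~$\mu$b for $\mu^+\mu^-$ then give roughly $2\times10^4$ three-photon events and $3\times10^4$ muon pairs per second at point I, boosted forward to GeV energies.

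\end{document}
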